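\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\hgt}{ht}
\def\g{\mathfrak g}\def\kk{\mathfrak k}\def\uu{\mathfrak u}\def\nn{\mathfrak n}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\QQ{\mathbb Q}
\def\U{\mathrm U}\def\m{\mathsf m}\def\cO{\mathcal O}\def\cX{\mathcal X}
\def\bn{\mathbf n}\def\ot{\otimes}\def\ol{\overline}

\begin{document}

\title[Braided symmetric algebras and quantum symmetric spaces]
{Commutative algebras over quantum groups and the structure of braided symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

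\subjclass[2020]{17B37, 16T20, 14M27}
\keywords{quantum groups, braided symmetric algebras, quantum symmetric pairs, invariant theory}

\begin{abstract}
Let $\g$ be semisimple and $q$ generic. We study the $\U_q(\g)$-module algebras which are commutative for Drinfeld's unitarised $R$-matrix. We show that every prime one embeds, after extension of scalars, in a quantum symmetric space parabolically induced from a Levi factor. The simple ones with trivial invariants are exactly the quantum symmetric spaces. We apply this to the braided symmetric algebra $S_q(V)$ of an arbitrary finite dimensional module $V$, flat or not. We prove that it is Noetherian, and that its classical limit has the same underlying variety as the Poisson closure of Berenstein and Zwicknagl. We determine its quotient by the nilradical, its invariant prime ideals and its Gelfand--Kirillov dimension in terms of Satake diagrams.
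\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.
Let $V$ be a finite dimensional module for a quantum group $\U=\U_q(\g)$. The braided symmetric algebra $S_q(V)$ of Berenstein and Zwicknagl \cite{BZ} replaces the polynomial ring in quantum invariant theory \cite{HZ,LZZ}. Except for a short list of flat modules \cite{Z1}, it is smaller than the polynomial ring, and one would like to know which space it quantises.

We answer this for every semisimple $\g$ and every $V$. The space is a union of symmetric spaces and of their parabolic degenerations. This follows from a rigidity theorem: commutativity for the unitarised $R$-matrix forces a prime module algebra to come from a quantum symmetric pair.

\medskip\noindent 1.2.
Berenstein and Zwicknagl showed that the classical limit of $S_q(V)$ is a quotient of the \emph{Poisson closure}. This is the largest quotient of the symmetric algebra on which the $r$-matrix bracket satisfies the Jacobi identity. Zwicknagl \cite{Z2} decomposed $S_q(V)$ for the simple $\U_q(\mathfrak{sl}_2)$-modules. He conjectured that, in general, the geometry of $S_q(V)$ is a deformation of the corresponding classical geometry. Chirvasitu and Tucker-Simmons \cite{CT} proved that $S_q(V)$ is the free commutative algebra on $V$ with respect to the unitarised $R$-matrix $\sigma$. Lehrer and Zhang \cite{LZ} proved Noetherianity in some flat cases. Hu and Zhang \cite{HZ} determined $S_q(V)$ for the $7$-dimensional module of $\U_q(G_2)$. They found the quantised null cone extended by one nilpotent invariant, and stressed how little is known about other non-flat modules.

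\medskip\noindent 1.3.
A \emph{Satake datum} $D$ is a Satake diagram drawn on a subdiagram of the Dynkin diagram of $\g$. Letzter's coideal subalgebras attach to it a multiplicity free $\sigma$-commutative algebra $\cO_q(D)$. Our results are as follows.
\begin{enumerate}
\item[(i)] A $\sigma$-commutative algebra is $\U$-prime if and only if it embeds in $\cO_q(D)\ot F$ for some Satake datum $D$ and some field $F$ (Theorem \ref{thm:main}). No finiteness hypothesis is needed. The $\U$-simple ones with trivial invariants are exactly the quantum symmetric spaces (Theorem \ref{thm:simple}).
\item[(ii)] For every $V$, the algebra $S_q(V)$ is Noetherian, and its nilpotent elements form the kernel of an explicit map to a finite product of polynomial rings over the $\cO_q(D)$. If $V$ is simple, the multiplicities of simple modules in $S_q(V)_n$ are bounded independently of $n$ (Theorem \ref{thm:structure}).
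\item[(iii)] The classical limit of $S_q(V)$ and the Poisson closure define the same variety $\cX(V)$, which we describe. The $\U$-prime ideals of $S_q(V)$ correspond bijectively to the invariant irreducible closed subsets of $\cX(V)$. The Gelfand--Kirillov dimension of $S_q(V)$ is given by a combinatorial formula (Theorem \ref{thm:structure}).
\item[(iv)] Up to nilpotents, the invariants in $S_q(V)$ are detected by restriction to spherical vectors. Their Krull dimension is $\max_\theta\dim\ol V^{\g^\theta}$, where $\theta$ runs over the automorphisms of $\g$ with $\theta^2=1$ (Theorem \ref{thm:inv}).
\end{enumerate}
For comparison with (i), at $q=1$ every reductive subgroup $H\subset G$ gives a simple commutative algebra $\CC[G/H]$. Only the symmetric subgroups survive quantisation.

\medskip\noindent 1.4.
To prove (i), we regard the multiplication of an algebra as a deformation of its Cartan product, and compute all first order deformations which remain $\sigma$-commutative. At $q=1$ such a deformation becomes a normal vector to a cone of extremal vectors, and it must satisfy the linearised Jacobi identity. We show that this identity turns the vector into an invariant symmetric form on the abelianisation of the nilradical of a parabolic subalgebra. The axioms of a Satake diagram can be read off from this form. The same computation shows that there are no further deformations. The argument is uniform in $\g$.

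\medskip\noindent 1.5.
Several ingredients come from earlier work. Deforming the Cartan product, and describing first order deformations by normal vectors, is the method of Alexeev and Brion \cite{AB}. Quantum symmetric spaces were constructed in general by Letzter \cite{Le}; see also \cite{BS,Ko}. Donin and Shnider \cite{DS} constructed formal $\sigma$-commutative deformations of symmetric spaces. Proposition \ref{prop:comm} is a version of their result for Letzter's algebras, and (i) is a converse to it. The Lie algebra argument in Lemma \ref{lem:variety} reproves a special case of Karolinsky's classification of Lagrangian subalgebras \cite{Ka}. For the adjoint module, the orbits in $\cX(V)$ were classified by Gurevich and Panyushev \cite{GP}.

\medskip
Our ground field is the algebraic closure $k$ of $\CC(q)$, and $\NN=\{0,1,2,\dots\}$.

\section{Background material}

\subsection{Quantum groups and the commutor}
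Let $\g$ be a complex semisimple Lie algebra and $G$ the simply connected group. The simple roots $\alpha_i$ are indexed by an ordered set $I$. We normalise the invariant form so that the short roots of each simple factor have squared length $2$. Write $\Phi^+$, $P$, $P^+$ and $Q$ for the positive roots, the weights, the dominant weights and the root lattice, and put $Q^+=\sum_i\NN\alpha_i$. Let $h_\nu$ be the element of the Cartan subalgebra dual to $\nu$. Choose root vectors $e_\beta,f_\beta$ with $(e_\beta,f_\beta)=1$, so that $[e_\beta,f_\beta]=h_\beta$.

A subset $X\subset I$ determines a semisimple subalgebra $\g_X$, with positive roots $\Phi_X^+$, longest element $w_X$ and half sum of positive coroots $\rho_X^\vee$. We write $\nu\perp X$ if $(\nu,\alpha_j)=0$ for all $j\in X$.

The quantum group $\U$ has generators $E_i,F_i,K_i^{\pm1}$, with
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
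\]
All modules are direct sums of the type $\mathbf 1$ simple modules $V_\lambda$, $\lambda\in P^+$. Fix highest weight vectors $v_\lambda$, and put $V_\lambda=0$ for $\lambda\notin P^+$. For $J\subset I$, let $\U_J\subset\U$ be the quantum group of $\g_J$, and let $V_\lambda^J=\U_Jv_\lambda$.

Let $\mathbb A$ be the local ring of $\CC[q]$ at $q=1$. Each $V_\lambda$ has a standard $\mathbb A$-lattice generated by $v_\lambda$. A linear map is \emph{integral} if it preserves the lattices, and a bar denotes reduction at $q=1$. Tensor products of standard lattices, and their torsion free quotient modules, are direct sums of standard lattices. So reduction preserves multiplicities, and commutes with taking highest weight vectors and invariants.

The \emph{commutor} is $\sigma_{M,N}=\check R_{M,N}(\check R_{N,M}\check R_{M,N})^{-1/2}$. It has the following properties \cite{BZ,Dr}.
\begin{enumerate}
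\item[(C1)] It is a natural isomorphism $M\ot N\to N\ot M$ with $\sigma_{N,M}\sigma_{M,N}=1$ and $(1\ot\sigma_{L,M})\sigma_{L\ot M,N}=(\sigma_{M,N}\ot1)\sigma_{L,M\ot N}$.
\item[(C2)] It is integral and reduces to the flip.
\item[(C3)] On $V_\lambda^J\ot V_\mu^J$ it is the commutor of $\U_J$. In particular $\sigma(v_\lambda\ot v_\mu)=v_\mu\ot v_\lambda$.
\end{enumerate}
Property (C3) holds because the two $R$-matrices differ on this subspace by a power of $q$, which cancels in $\sigma$.

\subsection{Commutative algebras and their tails}
A \emph{$\U$-algebra} is a unital associative module algebra $(A,\m)$. It is \emph{$\sigma$-commutative} if $\m\sigma=\m$. In that case $MN=NM$ for all submodules $M,N$, so $AM$ is a $\U$-stable two-sided ideal, or \emph{$\U$-ideal}. We call $A\neq0$ \emph{$\U$-prime} if products of non-zero $\U$-ideals are non-zero. For $\sigma$-commutative $A$, this means that products of non-zero submodules are non-zero.

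The highest weight vectors span a subalgebra $A^+=\bigoplus_\lambda A_\lambda^+$, and $A=\bigoplus_\lambda A_{(\lambda)}$ with $A_{(\lambda)}=V_\lambda\ot A^+_\lambda$. If $A$ is $\sigma$-commutative, then $A^+$ is commutative by (C3). Write
\[
\m=\sum_{\gamma\in Q^+}\m_\gamma,\qquad \m_\gamma\colon A_{(\lambda)}\ot A_{(\mu)}\to A_{(\lambda+\mu-\gamma)} .
\]
A \emph{tail} of $A$ is a non-zero $\gamma$ with $\m_\gamma\ne0$. The algebra $(A,\m_0)$ is the associated graded algebra of $A$ for the filtration by $\langle\lambda,2\rho^\vee_I\rangle$.

The \emph{Cartan algebra} $C=\bigoplus_{\lambda\in P^+}V_\lambda$ is the $\U$-algebra without tails in which $v_\lambda v_\mu=v_{\lambda+\mu}$. It is $\sigma$-commutative, and it is a Noetherian domain \cite[\S9.1]{Jo}. Since $k$ is algebraically closed, $C\ot F$ is a domain for every field $F\supset k$. The algebra $(A,\m_0)$ is the subalgebra $\bigoplus_\lambda V_\lambda\ot A_\lambda^+$ of $C\ot A^+$.

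\subsection{Braided symmetric algebras}
For a finite dimensional module $V$, the algebra $S_q(V)$ is the quotient of the tensor algebra by the ideal generated by $(1-\sigma)(V\ot V)$. We give it the lattice induced from the tensor algebra.

For $\ell\in\ol V$ and $u\in\ol V^*$, define $z_\ell(u)\in\g$ by $(z_\ell(u),y)=\ell(yu)$ for all $y\in\g$. Let $\mathcal J\subset S(\ol V)=\CC[\ol V^*]$ be the ideal generated by the cubic forms
\begin{equation}\label{eq:jacobi}
u\longmapsto\big([z_\ell(u),z_{\ell'}(u)],z_{\ell''}(u)\big),\qquad \ell,\ell',\ell''\in\ol V .
\end{equation}
Up to a scalar, these are the Jacobiators of the $r$-matrix bracket. Thus $S(\ol V)/\mathcal J$ is the Poisson closure. Let $\cX(V)\subset\ol V^*$ be the zero set of $\mathcal J$. We use two known facts.
\begin{enumerate}
\item[(S1)] The algebra $S_q(V)$ is $\sigma$-commutative, and every module map from $V$ to a $\sigma$-commutative algebra extends to a homomorphism on $S_q(V)$ \cite[Theorem 4.2]{CT}.
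\item[(S2)] The classical limit $\ol{S_q(V)}$ is a quotient of $S(\ol V)/\mathcal J$ \cite[\S2.2]{BZ}.
\end{enumerate}
In \cite{CT}, $q$ is a transcendental real number. This is equivalent to our setting, since all the maps involved are defined over $\QQ(q)$.

\section{Quantum symmetric spaces}

\subsection{Satake data and spherical functionals}\label{sect:satake}
\begin{definition}
A \emph{Satake datum} $D=(J,X,\tau)$ consists of subsets $X\subset J\subset I$ and a permutation $\tau$ of $J$ with $\tau^2=1$, such that
\begin{enumerate}
\item $(\alpha_{\tau i},\alpha_{\tau j})=(\alpha_i,\alpha_j)$ for all $i,j\in J$;
\item $\alpha_{\tau j}=-w_X\alpha_j$ for all $j\in X$;
\item $\langle\alpha_i,\rho_X^\vee\rangle\in\ZZ$ whenever $i=\tau i\in J\setminus X$.
\end{enumerate}
The nodes in $X$ are \emph{black}, and those in $J\setminus X$ are \emph{white}.
\end{definition}

For white $i$ put $\gamma_i=\alpha_i+w_X\alpha_{\tau i}$. Then $\gamma_i=\gamma_{\tau i}$. The set $\Sigma=\Sigma_D$ of these vectors is linearly independent, as their white coefficients show. Let $P_D$ be the lattice of all $\lambda\in P$ such that
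\begin{itemize}
\item $\lambda\perp X$ and $(\lambda,\alpha_i)=(\lambda,\alpha_{\tau i})$ for all white $i$;
\item $\langle\lambda,\alpha_i^\vee\rangle$ is even whenever $\gamma_i=2\alpha_i$.
\end{itemize}
Put $P_D^+=P_D\cap P^+$.

For white $i$, set $\zeta_i=1$ if $i\le\tau i$, and $\zeta_i=(-1)^{\langle\alpha_i,2\rho_X^\vee\rangle}$ otherwise. Let $B\subset\U_J$ be generated by $\U_X$ and the elements
\[
K_iK_{\tau i}^{-1},\qquad B_i=F_i-\zeta_iT_{w_X}(E_{\tau i})K_i^{-1}\qquad(i\text{ white}),
\]
where $T_{w_X}$ is Lusztig's automorphism. We quote the following results.
\begin{enumerate}
\item[(Q1)] We have $\Delta(B)\subset B\ot\U_J$. There is an involutive automorphism $\theta_D$ of $\g_J$, acting on roots by $-w_X\tau$, such that $\ol{B_i}=\ol{F_i}+\theta_D\ol{F_i}$. Its fixed subalgebra $\kk$ is generated by $\g_X$, the $h_{\alpha_i}-h_{\alpha_{\tau i}}$ and the $\ol{B_i}$. The sum of $\kk$ and the standard Borel subalgebra of $\g_J$ is $\g_J$. See \cite[\S\S2, 5]{Ko}, and \cite{BK} for the choice of signs.
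\item[(Q2)] Every automorphism of $\g_J$ of square $1$ which preserves the form is conjugate under an inner automorphism to some $\theta_D$ \cite{Ar}, \cite[\S2]{Ko}.
\item[(Q3)] The space $\Hom_B(V_\lambda^J,k)$ has dimension $1$ if $\lambda\in P_D^+$, and is zero otherwise. The same holds for $\Hom_\kk(\ol V{}_\lambda^J,\CC)$.
\end{enumerate}
In (Q3), $B$ acts on $k$ by the co-unit. The classical statement is the Cartan--Helgason theorem in the form of \cite{Su}. The quantum one is \cite[Theorem 3.4]{Le} applied to the dual module; see also \cite[Appendix B]{DNTY}.

For $\lambda\in P_D^+$, choose $\eta_\lambda\in\Hom_B(V_\lambda^J,k)$ integral with non-zero reduction. The reduction is $\kk$-invariant, and $v_\lambda$ generates $\ol V{}^J_\lambda$ over $\kk$. So we may normalise $\eta_\lambda(v_\lambda)=1$ and keep integrality. Extend $\eta_\lambda$ by zero on the other weight spaces of $V_\lambda$. We claim that
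\begin{equation}\label{eq:support}
\eta_\lambda\text{ is supported on weights in }\lambda-\NN\Sigma .
\end{equation}
Indeed, a character $Q\to\CC^\times$ acts on $\U$ by a Hopf automorphism, and compatibly on $V_\lambda$ with $v_\lambda$ fixed. If it is trivial on $\Sigma$, it preserves $B$, and so fixes $\eta_\lambda$. Hence the support lies in $\lambda-(\ZZ\Sigma\cap Q^+)=\lambda-\NN\Sigma$.

\subsection{The algebras $\cO_q(D)$}
Put
\[
\cO_q(D)=\bigoplus_{\lambda\in P_D^+}V_\lambda,\qquad \eta=\bigoplus_{\lambda\in P_D^+}\eta_\lambda\colon\cO_q(D)\to k .
\]
By the coideal property, $\eta_\lambda\ot\eta_\mu$ is $B$-invariant. Its restriction to a simple submodule $V_\nu\subset V_\lambda\ot V_\mu$ is supported on $V_\nu^J$. It is therefore a multiple of $\eta_\nu$ if $\nu\in P_D^+$, and zero otherwise. As $\ker\eta$ contains no non-zero submodule, there is a unique module map
\[
\m^D\colon\cO_q(D)\ot\cO_q(D)\to\cO_q(D)\quad\text{with}\quad\eta\,\m^D=\eta\ot\eta .
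\]
It is integral, and it is associative by uniqueness.

The component $\m^D_0$ is the product of $C$, so $\cO_q(D)\ot F$ is a domain for every field $F\supset k$. By \eqref{eq:support}, all tails lie in $\NN\Sigma$. If $J=I$, the classical limit is $\CC[G/K]$, where $K$ is the connected subgroup with Lie algebra $\kk$, and $\ol\eta$ is evaluation at the base point.

\begin{lemma}\label{lem:tail}
Let $\lambda\in P_D^+$, and let $i$ be white with $(\lambda,\alpha_i)>0$. Then $\m^D_{\gamma_i}$ is non-zero on $V_\lambda\ot V_\lambda$, and so is its reduction.
\end{lemma}
\begin{proof}
It suffices to work at $q=1$. Put $\gamma=\gamma_i$. Let $v$ and $w$ be the components of $\ol\eta_\lambda\in\ol V_\lambda^*$ of weights $-\lambda$ and $-\lambda+\gamma$. Suppose that $\ol\m{}^D_\gamma$ vanishes on $\ol V_\lambda\ot\ol V_\lambda$.

Let $g\in S^2\ol V_\lambda$ have weight $2\lambda-\gamma$ and vanish on the cone $Gv$, so that $\ol\m{}_0^Dg=0$. The only $\gamma'\in\NN\Sigma$ with $\gamma-\gamma'\in Q^+$ are $0$ and $\gamma$. Hence $\ol\m{}^Dg=0$, and \eqref{eq:support} gives
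\[
dg_v(w)=g(\ol\eta_\lambda)=\ol\eta(\ol\m{}^Dg)=0 .
\]
For quadrics $g$ of other weights, $dg_v(w)=0$ trivially. The ideal of the cone is generated by quadrics (Kostant; see \cite[\S3.5]{BrK}). So $w\in\g v$.

Thus $w=0$ unless $\gamma$ is a root. If it is a root, then $w\in\CC e_\gamma v$. The component of weight $-\lambda$ in $(f_\gamma+\theta_Df_\gamma)\ol\eta_\lambda=0$ reads $f_\gamma w=0$. As $(\lambda,\gamma)>0$, again $w=0$.

On the other hand, $\ol{B_i}\,\ol\eta_\lambda=0$ gives $\ol{F_i}w=-(\theta_D\ol{F_i})v$. This is non-zero, because $(\lambda,w_X\alpha_{\tau i})=(\lambda,\alpha_i)>0$. We have a contradiction.
\end{proof}

In particular $\Sigma\subset P_D$.

\begin{proposition}\label{prop:comm}
The algebra $\cO_q(D)$ is $\sigma$-commutative.
\end{proposition}
\begin{proof}
We must show that $(\eta_\mu\ot\eta_\lambda)\sigma=\eta_\lambda\ot\eta_\mu$. By (C3) we may replace $\g$ by $\g_J$, with the restricted form. So assume $J=I$.

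By (C1) and (C2), $\m^D\sigma$ is an associative product with the same reduction as $\m^D$. Suppose they differ. Then $\m^D-\m^D\sigma=(q-1)^N\pi$ with $N\ge1$, $\pi$ integral and $\ol\pi\ne0$. Comparing the two associativity laws shows that $\ol\pi$ is a Hochschild $2$-cocycle of $\CC[G/K]$. It is skew, since $\pi\sigma=-\pi$. A skew $2$-cocycle of a commutative algebra is a biderivation. So $\ol\pi$ is a non-zero $G$-invariant bivector field on $G/K$.

Write $\g=\kk\oplus\kk^\perp$. View the value of $\ol\pi$ at the base point as a $\kk$-invariant $2$-form $\omega$ on $\g$ with $\omega(\kk,\g)=0$. It is closed, since $[\kk^\perp,\kk^\perp]\subset\kk$. By Whitehead's lemmas, $\omega(x,y)=\chi([x,y])$ for a unique $\chi\in\g^*$. By uniqueness $\chi$ is $\theta_D$-invariant, so it vanishes on $\kk^\perp$. It also vanishes on $[\kk,\kk]$.

Now consider two Hopf automorphisms of $\U$.
\begin{itemize}
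\item The first is the character of $Q$ with value $-1$ on white and $1$ on black simple roots. It sends $B_i$ to $-B_i$.
\item The second is the diagram automorphism $\tau$, followed by the character with value $\zeta_i$ on white $\alpha_i$ and $1$ on black ones. It sends $B_i$ to $\zeta_{\tau i}B_{\tau i}$.
\end{itemize}
Both preserve $B$. Both act on each $V_\lambda$, $\lambda\in P_D^+$, with $v_\lambda$ fixed. They therefore preserve $\eta$ and $\m^D$, and they commute with $\sigma$. So their reductions fix $\chi$.

The first automorphism gives $\chi(\ol{B_i})=0$, and the second gives $\chi(h_{\alpha_i}-h_{\alpha_{\tau i}})=0$. Also $\g_X\subset[\kk,\kk]$. By (Q1), $\chi=0$. This contradicts $\ol\pi\neq0$.
\end{proof}

\section{Classification of commutative algebras}

\subsection{The theorem and the strategy}
\begin{theorem}\label{thm:main}
For a non-zero $\sigma$-commutative $\U$-algebra $A$, the following are equivalent.
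\begin{enumerate}
\item $A$ is a domain.
\item $A$ is $\U$-prime.
\item $A^+$ is a domain.
\item $A$ embeds as a $\U$-algebra in $\cO_q(D)\ot F$, for some Satake datum $D$ and some field $F\supset k$ on which $\U$ acts trivially.
\end{enumerate}
\end{theorem}

We already know that (4) $\Rightarrow$ (1) $\Rightarrow$ (2). Lemma \ref{lem:domain} gives (2) $\Rightarrow$ (3). The main implication is (3) $\Rightarrow$ (4). For it, we classify first order deformations in Section \ref{sect:first}. We then read off $D$ from the smallest tails of $A$, and compare $\m_\gamma$ with $\m_\gamma^D$ by induction.

\begin{lemma}\label{lem:domain}
If $A$ is $\sigma$-commutative and $\U$-prime, then $A^+$ is a domain.
\end{lemma}
\begin{proof}
As $A^+$ is graded by a lattice, it suffices to consider $x\in A^+_\lambda$ and $y\in A^+_\mu$ with $xy=0$. Let $S=S_q(V_\lambda\oplus V_\mu)$, and let $M\subset S$ be the submodule generated by $v_\lambda v_\mu$. By (S1) there is a homomorphism $S\to A$ sending $v_\lambda,v_\mu$ to $x,y$. It kills $M$.

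Since $G$ is irreducible, the $G$-translates of the function $v_\lambda v_\mu$ all vanish at $(u,u')\in\ol V_\lambda^*\oplus\ol V_\mu^*$ only if $u=0$ or $u'=0$. By the Nullstellensatz, the ideal they generate contains all forms of bidegree $(n,n)$ for some $n$. By Nakayama's lemma, $S_{(n,n)}\subset SM$. Hence $(\U x\cdot\U y)^n=0$, and so $x=0$ or $y=0$.
\end{proof}

\subsection{First order deformations}\label{sect:first}
Fix $X\subset I$ and dominant weights $\lambda_1,\dots,\lambda_r\perp X$. Assume that $(\lambda_1,\alpha_i)>0$ for all $i\notin X$. Let $V=\bigoplus_aV_{\lambda_a}$. The algebra $S=S_q(V)$ is $\NN^r$-graded. The natural homomorphism $S\to C$ maps $S_\bn$ onto $V_{\bn\lambda}$, where $\bn\lambda=\sum_an_a\lambda_a$. Let $\mathfrak I_\bn\subset S_\bn$ be the kernel, and put $\mathfrak I=\bigoplus_\bn\mathfrak I_\bn$.

For $0\ne\gamma\in Q^+$ with $\gamma\perp X$, let $N_\gamma$ be the space of maps $\phi\colon\mathfrak I\to C$ which are $\U$-linear and left $S$-linear, and satisfy $\phi(\mathfrak I_\bn)\subset V_{\bn\lambda-\gamma}$.

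\begin{proposition}\label{prop:key}
Suppose that $N_\gamma\neq0$. Then $\dim N_\gamma=1$, and a non-zero element of $N_\gamma$ is non-zero on $\mathfrak I_{(2,0,\dots,0)}$. Moreover, there are $i,j\notin X$ such that
\begin{gather}
\gamma=\alpha_i+w_X\alpha_j=\alpha_j+w_X\alpha_i,\qquad (\lambda_a,\alpha_i)=(\lambda_a,\alpha_j)\ \text{ for all }a,\label{eq:key1}\\
\langle\alpha_i,\rho_X^\vee\rangle\in\ZZ\quad\text{if }i=j.\label{eq:key2}
\end{gather}
\end{proposition}
\begin{proof}
Let $v_a\in\ol V_{\lambda_a}^*$ be the lowest weight vector dual to $v_{\lambda_a}$, and put $v=\sum_av_a$. Let $Y\subset\ol V^*$ be the closure of the orbit of $v$ under $G\times(\CC^\times)^r$. Its coordinate ring is $\bigoplus_\bn\ol V_{\bn\lambda}$. By Kostant's theorem \cite[\S3.5]{BrK}, its ideal $\mathcal I$ is generated by quadrics.

\smallskip\noindent\emph{a) Reduction to $q=1$.}
The lattice of $S_\bn$ maps onto that of $V_{\bn\lambda}$. So the reduction of $\mathfrak I$ is the image of $\mathcal I$ in $\ol S$. By Nakayama's lemma, the lattice of $\mathfrak I$ is generated in degree $2$ as a left ideal. Hence $N_\gamma$ is finite dimensional and defined over $\CC(q)$, and an element which is integral in degree $2$ is integral everywhere.

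The integral elements thus form a lattice in $N_\gamma$. By (S2), its reduction embeds in the space of $G$-equivariant $S(\ol V)$-linear maps
\[
\phi\colon\mathcal I\to\ol C\quad\text{with}\quad\phi(\mathcal J)=0,\quad\phi(\mathcal I_\bn)\subset\ol V_{\bn\lambda-\gamma}.
\]
It suffices to prove the assertions for this space.

\smallskip\noindent\emph{b) The normal vector.}
Put $\Psi=\Phi^+\setminus\Phi_X^+$. Let $\uu$ and $\uu^-$ be spanned by the $e_\beta$ and by the $f_\beta$, respectively, for $\beta\in\Psi$. We say that $\sum_au_a\in\ol V^*$ has \emph{shift} $\delta$ if each $u_a\in\ol V_{\lambda_a}^*$ has weight $-\lambda_a+\delta$. The point $v$ is smooth on $Y$, and
\[
T_vY=\bigoplus_a\CC v_a\oplus\bigoplus_{\beta\in\Psi}\CC e_\beta v,\qquad f_\beta e_\beta v_a=(\lambda_a,\beta)v_a .
\]

Let $p\colon\ol C\to\CC$ be the character given on each $\ol V_\nu$ by the coefficient of $v_\nu$. Its kernel contains no non-zero submodule, so $p\phi$ determines $\phi$. We have $p\phi(fg)=f(v)\,p\phi(g)$ for $f\in S(\ol V)$ and $g\in\mathcal I$. By smoothness, there is a vector $w\in\ol V^*$, unique modulo $T_vY$, with
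\[
p\phi(g)=dg_v(w)\qquad(g\in\mathcal I).
\]
We may take $w$ of shift $\gamma$.

An element $y\in\uu^-+\g_X$ kills $v$. It also kills the functional $p\phi$, since $\bn\lambda-\gamma\perp X$. Therefore $yw\in T_vY$. For $\beta\in\Psi$, write $\beta'=\gamma-\beta$. Comparing shifts, we find scalars $c_a$ and $b_\beta$ with
\[
f_\beta w=\begin{cases}\sum_ac_av_a&\text{if }\beta=\gamma,\\ b_\beta\,e_{\beta'}v&\text{if }\beta'\in\Psi,\\ 0&\text{otherwise.}\end{cases}
\]
Put $c_a=0$ if $\gamma$ is not a root.

\smallskip\noindent\emph{c) The Jacobi identity.}
Since $\phi(\mathcal J)=0$, the forms \eqref{eq:jacobi} vanish at $u=v+\varepsilon w$, where $\varepsilon^2=0$. Let $\ell_a$ be the coefficient of $v_a$. For $\beta\in\Psi$, let $\ell_\beta=(\lambda_1,\beta)^{-1}\ell_1\circ f_\beta$. Then
\[
z_{\ell_a}(u)=-h_{\lambda_a}+\varepsilon c_ae_\gamma,\qquad z_{\ell_\beta}(u)\equiv f_\beta\pmod\varepsilon ,
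\]
and $z_{\ell_\beta}(u)=f_\beta+\varepsilon b_{\beta'}e_{\beta'}$ when $\beta'\in\Psi$.

If $\gamma$ is a root, then \eqref{eq:jacobi} for $\ell_1,\ell_a,\ell_\gamma$ gives $c_a(\lambda_1,\gamma)=c_1(\lambda_a,\gamma)$. After subtracting a multiple of $e_\gamma v$ from $w$, we may therefore assume that all $c_a$ vanish. This determines $w$ uniquely, as a linear function of $\phi$.

Now let $\beta,\beta'\in\Psi$. Then \eqref{eq:jacobi} for $\ell_\beta,\ell_{\beta'},\ell_a$ gives
\[
b_\beta(\lambda_a,\beta)=b_{\beta'}(\lambda_a,\beta').
\]
Our normalisation implies $[f_{\beta'},f_\beta]w=0$, which reads
\[
b_\beta(\lambda_a,\beta')=b_{\beta'}(\lambda_a,\beta).
\]
Add the two equations for $a=1$, and use $(\lambda_1,\gamma)>0$. We obtain
\begin{equation}\label{eq:sym}
b_\beta=b_{\beta'},\qquad\text{and then}\qquad b_\beta\,(\lambda_a,\beta-\beta')=0\ \text{ for all }a .
\end{equation}

Define $\kappa\colon\uu^-\to\uu$ by $yw=\kappa(y)v$, and put $b(y,y')=(\kappa(y),y')$. Then $b(f_\beta,f_{\beta'})=b_\beta$, and $b$ vanishes on all other pairs of root vectors. By \eqref{eq:sym}, $b$ is a symmetric form on $\uu^-$.

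\smallskip\noindent\emph{d) Properties of the form.}
First, $\g_Xw=0$. Indeed, let $y\in\g_X$ be a root vector with root $\alpha$, and suppose $yw\ne0$. Then $\beta=\gamma+\alpha$ lies in $\Psi$ and $yw$ is a multiple of $e_\beta v$. So $f_\beta yw\ne0$. But $f_\beta w=0$, since $\beta'=-\alpha\notin\Psi$, and $[f_\beta,y]w=0$ by the normalisation. This is a contradiction.

It follows that $b$ is $\g_X$-invariant. It also follows that $b$ determines $w$. For if $b=0$, then $w$ is killed by all negative root vectors and has non-zero shift, so $w=0$.

Next, $b$ vanishes on $[\uu^-,\uu^-]$. By \eqref{eq:sym}, $f_\beta w\ne0$ forces $(\lambda_1,\beta)=\frac12(\lambda_1,\gamma)$. Suppose such a $\beta$ is a sum $\beta_1+\beta_2$ of elements of $\Psi$. Both $(\lambda_1,\beta_1)$ and $(\lambda_1,\beta_2)$ are then smaller than $\frac12(\lambda_1,\gamma)$. So $f_{\beta_1}$ and $f_{\beta_2}$ kill $w$, and hence so does $f_\beta$, a contradiction.

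\smallskip\noindent\emph{e) Conclusion.}
The module $\uu^-/[\uu^-,\uu^-]$ is the direct sum of simple $\g_X$-modules $\uu_i$, $i\notin X$. The highest weight of $\uu_i$ is $-\alpha_i$, and its lowest weight is $-w_X\alpha_i$.

Let $\phi\ne0$, so that $b\ne0$. Then $\gamma$ is congruent, modulo the roots of $\g_X$, to $\alpha_i+\alpha_j$ for a unique unordered pair $i,j\notin X$. The form $b$ is given by an invariant pairing of $\uu_i$ with $\uu_j$. By Schur's lemma, this pairing is non-degenerate and unique up to a scalar. So our space has dimension $1$.

The pairing matches highest with lowest weights. Together with \eqref{eq:sym}, this gives \eqref{eq:key1}. If $i=j$, then $\uu_i$ is an orthogonal module. Its Frobenius--Schur indicator is $(-1)^{\langle\alpha_i,2\rho_X^\vee\rangle}$, which gives \eqref{eq:key2}.

Finally, suppose that $\phi$ vanishes on $\mathcal I_{(2,0,\dots,0)}$. Then the first component $w_1$ of $w$ lies in $\g v_1$, and so is zero by the normalisation. Since $e_\beta v_1\neq0$ for all $\beta\in\Psi$, we get $b=0$, a contradiction.
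\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:proof}
Let $A$ be $\sigma$-commutative with $A^+$ a domain. Then $\Gamma=\{\lambda\mid A_\lambda^+\ne0\}$ is a monoid. Put $X=\{i\in I\mid\alpha_i\perp\Gamma\}$. Call $\lambda\in\Gamma$ \emph{generic} if $(\lambda,\alpha_i)>0$ for all $i\notin X$. Such weights exist.

Let $\hgt\gamma$ be the sum of the coefficients of $\gamma\in Q^+$ at the nodes outside $X$. All tails of $A$ lie in $Q^+\cap\ZZ\Gamma$. A non-zero element of this set is orthogonal to $X$, and so has positive height.

Fix an algebraically closed field $F\supset k$ and a homomorphism $\xi\colon A^+\to F$ which is injective on each $A^+_\lambda$. For instance, embed $A^+$ in the algebraic closure of its field of fractions. The maps $1\ot\xi$ on $V_\lambda\ot A^+_\lambda$ define an injective homomorphism of $\U$-algebras
\[
\iota\colon(A,\m_0)\to C\ot F .
\]

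For $0\ne\gamma\in Q^+\cap\ZZ\Gamma$, let $Z_\gamma$ be the $F$-vector space of \emph{cocycles} of weight $\gamma$. These are the module maps $c\colon A\ot A\to C\ot F$ which send $A_{(\lambda)}\ot A_{(\mu)}$ to $V_{\lambda+\mu-\gamma}\ot F$, satisfy $c\sigma=c$, and obey
\[
c(x,y)\,\iota(z)+c(\m_0(x,y),z)=\iota(x)\,c(y,z)+c(x,\m_0(y,z)).
\]

\begin{lemma}\label{lem:cocycle}
Suppose that $Z_\gamma\ne0$.
\begin{enumerate}
\item There are $i,j\notin X$ with $\gamma=\alpha_i+w_X\alpha_j=\alpha_j+w_X\alpha_i$ and $\alpha_i-\alpha_j\perp\Gamma$, and \eqref{eq:key2} holds. In particular $\hgt\gamma=2$.
\item $\dim_FZ_\gamma=1$.
\item A non-zero cocycle is non-zero on $\U x\ot\U x$ for every non-zero $x\in A^+$ of generic weight.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose non-zero elements $x_a\in A^+_{\lambda_a}$, $1\le a\le r$, such that $\lambda_1$ is generic and the $\lambda_a$ span $\QQ\Gamma$. We use the notation of Section \ref{sect:first}.

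A cocycle $c$ makes $A\oplus(C\ot F)$ into a $\sigma$-commutative algebra, with product
\[
(x,f)(y,g)=\big(\m_0(x,y),\ \iota(x)g+f\iota(y)+c(x,y)\big).
\]
It is unital, because $c(1,x)=c(x,1)=0$ by Schur's lemma. By (S1), the assignment $v_{\lambda_a}\mapsto(x_a,0)$ extends to a homomorphism $\psi$ on $S$. This maps $\mathfrak I_\bn$ into $V_{\bn\lambda-\gamma}\ot F$. Define $\phi_c=\xi(\prod_ax_a^{n_a})^{-1}\psi$ on $\mathfrak I_\bn$. Then $c\mapsto\phi_c$ is an $F$-linear map $Z_\gamma\to N_\gamma\ot F$.

The cocycle $c$ vanishes on the Cartan component of $\U x_a\ot\U x_{a'}$. On the other components it is given, up to a non-zero factor, by $\phi_c$ in degree $2$. Hence any finite dimensional subspace of $Z_\gamma$ embeds in $N_\gamma\ot F$ once the family $(x_a)$ is large enough. All three assertions now follow from Proposition \ref{prop:key}; for (3) take $x_1=x$.
\end{proof}

\begin{proof}[Proof of {\rm(3) $\Rightarrow$ (4)} in Theorem \ref{thm:main}]
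The component of weight $\gamma$ of the associativity law is
\begin{equation}\label{eq:assoc}
\sum_{\gamma'+\gamma''=\gamma}\m_{\gamma'}(\m_{\gamma''}\ot1)=\sum_{\gamma'+\gamma''=\gamma}\m_{\gamma'}(1\ot\m_{\gamma''}).
\end{equation}
If $\hgt\gamma=1$, it says that $\iota\m_\gamma$ is a cocycle. By Lemma \ref{lem:cocycle}, $A$ has no tails of height $1$. Then \eqref{eq:assoc} shows that $\iota\m_\gamma$ is also a cocycle when $\hgt\gamma=2$. Let $\Sigma$ be the set of tails of height $2$.

\smallskip\noindent\emph{a) The Satake datum.}
Let $\vartheta$ be the orthogonal involution of $P\ot\QQ$ which is $-1$ on $\QQ\Gamma$ and $1$ on $\Gamma^\perp$. It commutes with $w_X$, so $\tau=-w_X\vartheta$ is an orthogonal involution. It fixes $\Gamma$, and acts by $-w_X$ on the roots of $\g_X$.

Write $\gamma\in\Sigma$ as in Lemma \ref{lem:cocycle}(1). Then $\alpha_i+w_X\alpha_j$ lies in $\QQ\Gamma$, and $\alpha_i-w_X\alpha_j$ lies in $\Gamma^\perp$. Hence $\vartheta\alpha_i=-w_X\alpha_j$, that is, $\tau\alpha_i=\alpha_j$.

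Let $J$ consist of $X$ and all nodes $i,j$ arising in this way. By \eqref{eq:key2}, $D=(J,X,\tau)$ is a Satake datum, and $\Sigma_D=\Sigma$.

\smallskip\noindent\emph{b) The inclusion $\Gamma\subset P_D^+$.}
Only the parity condition remains to be checked. Suppose that $2\alpha_i\in\Sigma$ and that $l=\langle\lambda,\alpha_i^\vee\rangle$ is odd for some $\lambda\in\Gamma$. Adding twice a generic weight, we may assume that $\lambda$ is generic. Let $0\ne x\in A^+_\lambda$. By Lemma \ref{lem:cocycle}(3), some highest weight vector of weight $2\lambda-2\alpha_i$ in $\U x\ot\U x$ has non-zero image in $A^+$. This vector lies in $\U_{\{i\}}x\ot\U_{\{i\}}x$.

Let $S'$ be the braided symmetric algebra of the $(l+1)$-dimensional module $\U_{\{i\}}x$ of quantum $\mathfrak{sl}_2$. By (C3), $S'$ maps to $A$. As $A^+$ is a domain, $S'_2$ contains a non-nilpotent highest weight vector of weight $2l-4$. So the highest weight $2nl-4n$ occurs in $S'_{2n}$ for every $n$.

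For $\mathfrak{sl}_2$, the forms \eqref{eq:jacobi} vanish exactly at the vectors with non-zero stabiliser. Since $l$ is odd, there is no zero weight, and these vectors form the cone of extremal vectors. The algebra $\ol{S'}{}^+$ is finitely generated \cite[\S9]{Gr}, and by (S2) it is generated by $x$ modulo nilpotents. It is therefore finite over $\CC[x]$. So the highest weights in $S'_n$ differ from $nl$ by a bounded amount, a contradiction.

\smallskip\noindent\emph{c) Matching the tails of height $2$.}
By b), $\iota$ takes values in $\cO_q(D)\ot F$. For $\gamma\in\Sigma$, the map $\m_\gamma^D(\iota\ot\iota)$ is a cocycle, by Proposition \ref{prop:comm} and \eqref{eq:assoc} for $\m^D$. It is non-zero by Lemma \ref{lem:tail}. By Lemma \ref{lem:cocycle}(2),
\[
\iota\m_\gamma=\epsilon_\gamma\,\m_\gamma^D(\iota\ot\iota)\qquad\text{for some }\epsilon_\gamma\in F^\times .
\]
Since $\Sigma$ is linearly independent and $F$ is algebraically closed, there is a character $t\colon P\to F^\times$ with $t(\gamma)=\epsilon_\gamma$ for all $\gamma\in\Sigma$. Replace $\xi$ by $t(\lambda)\xi$ on each $A_\lambda^+$. This makes every $\epsilon_\gamma$ equal to $1$.

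\smallskip\noindent\emph{d) Induction.}
For $\gamma\in Q^+\cap\ZZ\Gamma$, put $d_\gamma=\iota\m_\gamma-\m_\gamma^D(\iota\ot\iota)$. We now have $d_\gamma=0$ whenever $\hgt\gamma\le2$.

Let $\hgt\gamma>2$, and assume that $d_{\gamma'}=0$ for all $\gamma'$ of smaller height. Apply $\iota$ to \eqref{eq:assoc}, and subtract the same identity for $\m^D$ composed with $\iota^{\ot3}$. The terms with $\gamma'$ and $\gamma''$ both non-zero cancel. The remaining terms say that $d_\gamma$ is a cocycle. By Lemma \ref{lem:cocycle}(1), $d_\gamma=0$.

Hence $\iota\colon(A,\m)\to\cO_q(D)\ot F$ is an injective homomorphism.
\end{proof}

\subsection{Simple algebras}
Let $D$ be a Satake datum with $J=I$. Then $\ZZ\Sigma$ has finite index in $P_D$. For a lattice $\Xi$ with $\ZZ\Sigma\subset\Xi\subset P_D$, we have the subalgebra
\[
\cO_q(D,\Xi)=\bigoplus_{\lambda\in\Xi\cap P^+}V_\lambda\ \subset\ \cO_q(D).
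\]
Its classical limit is the coordinate ring of the quotient of $G/K$ by the finite group $\Hom(P_D/\Xi,\CC^\times)$. These quotients are the symmetric spaces of $G$.

\begin{theorem}\label{thm:simple}
The algebras $\cO_q(D,\Xi)$ are pairwise non-isomorphic. Up to isomorphism, they are exactly the $\sigma$-commutative algebras $A$ with $A^\U=k$ and with no $\U$-ideals other than $0$ and $A$.
\end{theorem}
\begin{proof}
A $\U$-ideal of $\cO_q(D,\Xi)$ is a sum of some of the $V_\lambda$. It reduces to a $G$-stable ideal in the coordinate ring of a homogeneous space, and so is zero or everything. The highest weights generate $\Xi$, and $\QQ\Xi=\QQ P_D$ determines $X$ and $\tau$. So the algebras are distinct.

Conversely, let $A$ be as in the statement. It is $\U$-prime, and we use the notation of Section \ref{sect:proof}. Let $0\ne x\in A_\lambda^+$. Since $A\cdot\U x=A$, there is a $z\in A^+$ of the dual weight $\lambda^*$ such that $\U z\cdot\U x$ contains $1$. Thus the component $V_{\lambda^*}\ot V_\lambda\to V_0$ of $\m^D$ is non-zero. This has two consequences.

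First, $\lambda+\lambda^*\in\NN\Sigma$. On each simple factor of $\g$ where $\lambda\ne0$, all simple roots occur in $\lambda+\lambda^*$. So these nodes lie in $J$. A simple factor on which all of $\Gamma$ vanishes has its nodes in $X$. Hence $J=I$.

Second, $\xi(z)\xi(A^+_\lambda)\subset\xi(A^\U)=k$, so $\dim A_\lambda^+=1$. The homogeneous fractions of $A^+$ therefore form a Laurent polynomial ring, and we may choose $\xi$ with $F=k$. Then $A\cong\bigoplus_{\lambda\in\Gamma}V_\lambda\subset\cO_q(D)$.

Put $\Xi=\ZZ\Gamma$, which contains $\Sigma$. Let $\nu\in\Xi\cap P^+$. Choose $\mu\in\Gamma$ such that $\mu+\delta\in\Gamma$ for every weight $\delta\in\Xi$ of $V_\nu$. Then $V_\mu V_\nu\subset A$. Since $AV_\mu=A$, we get $V_\nu\subset AV_\mu V_\nu\subset A$. So $A\cong\cO_q(D,\Xi)$.
\end{proof}

\section{Structure of braided symmetric algebras}

\subsection{The structure theorem}
Let $V=\bigoplus_{a=1}^rV_{\lambda_a}$ be any finite dimensional module. A \emph{pair} $(D,L)$ consists of a Satake datum and a subset $L\subset\{1,\dots,r\}$ with $\lambda_a\in P_D$ for all $a\in L$. By (S1) and Proposition \ref{prop:comm}, it gives a homomorphism
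\[
\rho_{D,L}\colon S_q(V)\to\cO_q(D)[t_a\mid a\in L].
\]
This sends $u\in V_{\lambda_a}$ to $ut_a$ if $a\in L$, and to $0$ otherwise. Call the pair \emph{reduced} if it satisfies two conditions.
\begin{enumerate}
\item[(R1)] Each connected component of $J$ which is not contained in $X$ has a node $i$ with $(\lambda_a,\alpha_i)\ne0$ for some $a\in L$.
\item[(R2)] $X$ consists of all $i\in I$ such that $\alpha_i$ is orthogonal to $\Sigma_D$ and to every $\lambda_a$, $a\in L$.
\end{enumerate}
There are finitely many pairs. Put
\[
M_{D,L}=\Big\{\bn\in\ZZ^L\ \Big|\ \sum_{a\in L}n_a\lambda_a\in\ZZ\Sigma_D\Big\}.
\]

\begin{theorem}\label{thm:structure}
In the following statements, $(D,L)$ runs over the reduced pairs.
\begin{enumerate}
\item The algebra $S_q(V)$ is left and right Noetherian. Its nilpotent elements form a nilpotent ideal, which equals $\bigcap\ker\rho_{D,L}$.
\item The multiplicity of $V_\nu$ in $S_q(V)_\bn$ is bounded independently of $\nu\in P^+$ and $\bn\in\NN^r$.
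\item The variety underlying $\Spec\ol{S_q(V)}$ is $\cX(V)$. It consists of the $G$-conjugates of the vectors $\sum_{a\in L}y_a\ol\eta_{\lambda_a}$ with $y_a\in\CC^\times$.
\item The $\U$-prime ideals of $S_q(V)$ are completely prime. They are in natural bijection with $\bigsqcup\Spec k[M_{D,L}]$. So are the irreducible closed $G$-stable subsets of $\cX(V)_k$.
\item We have
\[
\GK S_q(V)=\dim\cX(V)=\max\big(|L|+|\Sigma_D|+|\Phi^+|-|\Phi_X^+|\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Preparations}
For a field $F\supset k$ and $y\in F^L$, let $\rho_y\colon S_q(V)\to\cO_q(D)\ot F$ be obtained from $\rho_{D,L}$ by setting $t_a=y_a$. Its kernel is the largest submodule killed by the character of $S_q(V)$ which extends $\sum_ay_a\eta_{\lambda_a}$.

\begin{lemma}\label{lem:reduce}
Any pair can be replaced by a reduced pair with the same $L$ and the same functionals $\eta_{\lambda_a}$, $a\in L$.
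\end{lemma}
\begin{proof}
Delete the components of $J$ on which all $\lambda_a$, $a\in L$, vanish. Their union is $\tau$-stable. The support of $\gamma_i$ contains $i$ and every component of $X$ adjacent to $i$. So the supports of the remaining $\gamma_i$ cover the remaining nodes.

Now adjoin, as black nodes, all other nodes which are orthogonal to these $\gamma_i$ and to the $\lambda_a$, $a\in L$. They are not adjacent to the remaining part of $J$. Neither step changes $V_{\lambda_a}^J$ or $\eta_{\lambda_a}$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $(D,L)$ be reduced. The image of $\rho_{D,L}$ has the form $\bigoplus_{(\nu,\bn)\in\Lambda}V_\nu t^\bn$ for a monoid $\Lambda\subset P\oplus\ZZ^L$. Every $\gamma\in\Sigma$ is a tail of this algebra. The group $\ZZ\Lambda$ has the basis
\[
(\lambda_a,\mathbf e_a)\quad(a\in L),\qquad(\gamma,0)\quad(\gamma\in\Sigma),
\]
where the $\mathbf e_a$ are the unit vectors. The same statements hold for the image of the reduction $\ol\rho_{D,L}$.
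\end{lemma}
\begin{proof}
The image is a graded submodule, and $\cO_q(D)$ is multiplicity free. This gives the stated form. Since tails lie in $\NN\Sigma$, the monoid $\Lambda$ lies in the group generated by the listed vectors.

Call a white node $i$ \emph{active} if $(\nu,\alpha_i)>0$ for some $(\nu,\bn)\in\Lambda$. Then $\tau i$ is active too. By Lemma \ref{lem:tail}, $\gamma_i$ is a tail and $(2\nu-\gamma_i,2\bn)\in\Lambda$. So $(\gamma_i,0)\in\ZZ\Lambda$.

Suppose a white node $j\ne i,\tau i$ is joined to $i$ by a path whose inner nodes are black. Then $j$ is adjacent to the support of $\gamma_i$ but not in it. So $(\gamma_i,\alpha_j)<0$, and $j$ is active. By (R1), all white nodes are active. The argument applies equally at $q=1$.
\end{proof}

\begin{lemma}\label{lem:variety}
Let $F\supset\CC$ be algebraically closed. Every $F$-point $u$ of $\cX(V)$ is $G(F)$-conjugate to $\sum_{a\in L}y_a\ol\eta_{\lambda_a}$, for some reduced pair $(D,L)$ and some $y\in(F^\times)^L$.
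\end{lemma}
\begin{proof}
We work over $F$. Let $\mathfrak a\subset\g$ be the stabiliser of $u$. The elements $z_\ell(u)$ fill out $\mathfrak m=\mathfrak a^\perp$. So the vanishing of \eqref{eq:jacobi} says that $[\mathfrak m,\mathfrak m]\subset\mathfrak a$. Also $[\mathfrak a,\mathfrak m]\subset\mathfrak m$. Hence $\mathfrak q=\mathfrak a+\mathfrak m$ is a subalgebra, and $\mathfrak r=\mathfrak q^\perp=\mathfrak a\cap\mathfrak m$ is an isotropic ideal of it.

Our form is a multiple of the trace form of a faithful representation, so $\mathfrak r$ is solvable by Cartan's criterion. Therefore $\nn=[\mathfrak q,\mathfrak r]$ consists of nilpotent elements. After conjugation, $\nn$ lies in the span of the negative root vectors.

The space $\mathfrak p=\nn^\perp$ is the normaliser of $\mathfrak q$, and it contains the negative Borel subalgebra. So it is a parabolic subalgebra $\nn\oplus\g_J\oplus\mathfrak z$, with nilradical $\nn$ and with $\mathfrak z$ the centre of the Levi factor. Now $\mathfrak r$ is a solvable ideal of $\mathfrak p$. Hence $\nn\subset\mathfrak r\subset\nn\oplus\mathfrak z$, and $\mathfrak q\supset\nn\oplus\g_J$.

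The decomposition $\mathfrak q/\mathfrak r=\mathfrak a/\mathfrak r\oplus\mathfrak m/\mathfrak r$ is an orthogonal $\ZZ/2$-grading. It defines an isometric involution of the derived algebra of $\mathfrak q/\mathfrak r$, which is $\g_J$. By (Q2), we may assume that this involution is $\theta_D$. Then $u$ is killed by $\nn+\kk$. By (Q3), it is a linear combination of those $\ol\eta_{\lambda_a}$ with $\lambda_a\in P_D$. Now apply Lemma \ref{lem:reduce}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
\begin{proof}
Write $S=S_q(V)$. By Theorem \ref{thm:main}, each $\U$-prime ideal is the kernel of a homomorphism to some $\cO_q(D)\ot F$. By Schur's lemma and Lemma \ref{lem:reduce},
\begin{equation}\label{eq:primes}
\text{the $\U$-primes are the $\ker\rho_y$ with $(D,L)$ reduced and $y\in(F^\times)^L$.}
\end{equation}
In particular, they are completely prime.

(1) The algebra $\ol S{}^+$ is finitely generated \cite[\S9]{Gr}. By Nakayama's lemma, so is the commutative algebra $S^+$. Hence $C\ot S^+$ is Noetherian. Grade it by giving $V_\lambda\ot S^+_\mu$ the degree $\lambda-\mu$. Its part of degree zero is $(S,\m_0)$, which is therefore Noetherian. As this is an associated graded algebra of $S$, the algebra $S$ is Noetherian.

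By the usual Noetherian induction, some product of $\U$-primes is zero. By \eqref{eq:primes}, each of them contains $\mathfrak N=\bigcap\ker\rho_{D,L}$. So $\mathfrak N$ is nilpotent. The quotient $S/\mathfrak N$ embeds in a product of domains, and so has no non-zero nilpotent elements.

(2) The algebra $S^+$ is graded by $P\oplus\ZZ^r$. It has a finite filtration whose quotients are shifts of modules $S^+/\mathfrak q$, with $\mathfrak q$ a homogeneous prime. By (1), each $\mathfrak q$ contains some $(\ker\rho_{D,L})^+$. So all graded pieces of $S^+/\mathfrak q$ have dimension at most $1$. The length of the filtration is the required bound.

(3) The maps $\rho_{D,L}$ are integral. So every vector $\sum_ay_a\ol\eta_{\lambda_a}$ is a point of $\Spec\ol S$. This scheme is $G$-stable, and its points lie in $\cX(V)$ by (S2). Lemma \ref{lem:variety} gives equality.

(4) Let $\mathfrak p=\ker\rho_y$ be as in \eqref{eq:primes}. We first recover $(D,L)$ from $S/\mathfrak p$. The set $L$ lists the summands of $V$ with non-zero image. By Lemma \ref{lem:lattice} and (R2), $X$ is the set of nodes orthogonal to all highest weights. By the same lemma, $\Sigma$ is the set of tails of height $2$. Finally, $X$ and $\Sigma$ determine $J$ and $\tau$.

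Now fix $(D,L)$. The ideal $\mathfrak p$ is determined by its highest weight vectors. A highest weight vector in the image of $\rho_{D,L}$ has the form $v_\nu t^\bn f$, with $(\nu,\bn)\in\Lambda$ and $f\in k[M_{D,L}]$. Every $f$ occurs in this way, since $\{0\}\oplus M_{D,L}\subset\ZZ\Lambda$ by Lemma \ref{lem:lattice}. The vector is killed by $t\mapsto y$ if and only if $f(y)=0$. So $\mathfrak p$ determines, and is determined by, the prime ideal $\{f\mid f(y)=0\}$ of $k[M_{D,L}]$. Every prime ideal arises, because $k[\ZZ^L]$ is free over $k[M_{D,L}]$.

For the classical statement, apply Lemma \ref{lem:variety} to a geometric generic point of an irreducible closed $G$-stable subset. This gives the analogue of \eqref{eq:primes}. The two preceding paragraphs then apply unchanged.

(5) The algebras $S$ and $\ol S$ have the same Hilbert series, so $\GK S=\dim\cX(V)$ by (3). Also by (3), $\cX(V)$ is the union of the spectra of the images of the $\ol\rho_{D,L}$. Each of these is an affine spherical variety for $G\times(\CC^\times)^L$. The dimension of such a variety is the rank of its weight monoid plus the number of positive roots not orthogonal to that monoid. By Lemma \ref{lem:lattice} and (R2), these numbers are $|L|+|\Sigma|$ and $|\Phi^+|-|\Phi_X^+|$.
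\end{proof}

\subsection{Examples}
Let $V$ be the fundamental module at a node $i$, and let $|L|=1$. In a reduced pair, either $J=X=I\setminus\{i\}$, or $i$ is white, fixed by $\tau$ and adjacent to a black node. For the smallest modules of the exceptional types, the maximum in Theorem \ref{thm:structure}(5) is attained as follows.
\[
\begin{array}{c|ccccc}
\g&G_2&F_4&E_6&E_7&E_8\\ \hline
\dim V&7&26&27&56&248\\
J&A_1&F_4&E_6&D_6&D_7\\
X&A_1&B_3&D_4&D_5&D_6\\
|\Sigma|&0&1&2&1&1\\
\GK S_q(V)&6&17&27&45&92
\end{array}
\]
For $G_2$, painting the long node black gives $\langle\alpha_1,\rho_X^\vee\rangle=-\frac12$ at the short node $\alpha_1$. So no Satake datum has the short node white and the long node black. Hence $S_q(V)$ modulo nilpotents is $\bigoplus_nV_{n\lambda_1}$, and the quadratic invariant is nilpotent. This agrees with \cite[Lemma 3.2 and Theorem 3.3]{HZ}.

\section{Invariant theory}

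\subsection{Invariants in $S_q(V)$}
For a Satake datum $D$, let $L(D)=\{a\mid\lambda_a\in P_D\}$. The map $\rho_{D,L(D)}$ sends invariants to the polynomial ring $R_D=k[t_a\mid a\in L(D)]$. It is the restriction of invariants to the space of spherical functionals.

\begin{theorem}\label{thm:inv}
The algebra $S_q(V)^\U$ is central and finitely generated. Let $D$ run over the Satake data with $J=I$. Then the restriction map
\[
S_q(V)^\U\to\prod_DR_D
\]
has nilpotent kernel, and each $R_D$ is finite over $S_q(V)^\U$. In particular, the Krull dimension of $S_q(V)^\U$ is $\max_\theta\dim\ol V^{\g^\theta}$, where $\theta$ runs over the automorphisms of $\g$ with $\theta^2=1$.
\end{theorem}
\begin{proof}
Invariants are central by $\sigma$-commutativity. They form the weight zero part of the finitely generated algebra $S_q(V)^+$, and so are finitely generated.

Let $f$ lie in the kernel, and let $(D',L)$ be any pair, with $D'=(J',X',\tau')$. Each monomial $t^\bn$ in $\rho_{D',L}(f)$ satisfies $\sum_an_a\lambda_a\in\NN\Sigma_{D'}$. So it involves only those $\lambda_a$ which vanish on every simple factor of $\g$ whose diagram is not contained in $J'$. Paint all nodes of those factors black. This gives a datum with $J=I$ and the same functionals $\eta_{\lambda_a}$ for the relevant $a$. Hence $\rho_{D',L}(f)=0$. By Theorem \ref{thm:structure}(1), the kernel is nilpotent.

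Now let $J=I$ and $a\in L(D)$. The group $K$ is reductive and has finite index in its normaliser. So the orbit $G\ol\eta_{\lambda_a}$ is closed \cite{Lu}. Hence some invariant in $S^n\ol V_{\lambda_a}$, $n>0$, is non-zero at $\ol\eta_{\lambda_a}$. Lift its image in $\ol{S_q(V)}$ to an invariant of the same multidegree. The lift restricts to a non-zero multiple of $t_a^n$. This proves finiteness.

The last assertion follows, since $|L(D)|=\dim\ol V^{\kk}$ by (Q3), and every $\theta$ is conjugate to some $\theta_D$ by (Q2).
\end{proof}

Thus $S_q(V_\lambda)^\U$ is finite dimensional unless $\lambda$ is spherical for some symmetric pair. In the latter case it has Krull dimension one.

\subsection{Comments}
Let $\mathcal A_m(V)=S_q(V)^{\ot m}$ be the braided tensor power studied in \cite{HZ,LZZ}. To define its lattice, we adjoin a root of $q$ to $\mathbb A$. Its classical limit is $\ol{S_q(V)}{}^{\ot m}$. By Theorem \ref{thm:structure}, the underlying variety is $\cX(V)^m$, and $\GK\mathcal A_m(V)=m\dim\cX(V)$.

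For every $\g$ and $V$, there is a bound $d$, independent of $m$, such that $\mathcal A_m(V)^\U$ is spanned by the ordered monomials in finitely many invariants of degree at most $d$. Such a bound is asked for in \cite[\S5.5.2]{HZ}, and it needs only specialisation. By Weyl's polarisation theorem \cite{We}, the algebras $S(\ol V^{\oplus m})^G$ are generated in degrees bounded independently of $m$. They map onto the reductions of the $\mathcal A_m(V)^\U$. Lift homogeneous generators, and apply Nakayama's lemma in each degree.

Our results identify the nilradical of $S_q(V)$ as an ideal, but do not decompose it into simple modules. Likewise, Theorem \ref{thm:structure}(3) compares the classical limit with the Poisson closure as varieties, and makes no claim about their scheme structures. All the proofs use that $q$ is generic.

\end{document}
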